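\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\one}{\mathbf{1}}

\title{An elementary proof of the global minimax rates for heterogeneous treatment effect estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Neykov recently determined the minimax rates for estimating the conditional average treatment effect (CATE) under the $L_2$ and $L_\infty$ risks. We give a short proof of their lower and upper bounds, for the same model and the same estimator, under their hypotheses. For the lower bounds, we condition on the covariates. The Kullback--Leibler divergence between two mixtures then becomes a sum over small cells, and each summand is bounded by expanding one product. For the upper bounds, a moment inequality for U-statistics, proved by a short counting argument, handles both risks and the stability of the matrix inverse. Apart from standard facts of analysis and probability, the only results quoted are Fano's inequality and the Varshamov--Gilbert bound.
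\end{abstract}

\section{Introduction}

A treatment that helps on average may be useless or harmful for part of a population. A rule that assigns treatment according to covariates therefore needs an estimate of the effect that is accurate across the covariate space. Minimax rates under global losses describe how accurate such an estimate can be.

We observe $n$ independent copies $Z_1,\ldots,Z_n$ of $Z=(X,A,Y)\sim P$. The covariate $X$ has law $F$, density $f$ and support $\X\subset[0,1]^d$, the treatment $A$ is binary, and $Y$ is the outcome. Put
\[
\pi(x)=\Pr(A=1\mid X=x),\qquad \mu_a(x)=\E(Y\mid X=x,A=a),\qquad \tau=\mu_1-\mu_0 .
\]
The usual identification conditions make $\tau$ the conditional average treatment effect (CATE). The functions $\pi$, $\mu_0$ and $\tau$ have H\"older smoothness $\alpha$, $\beta$ and $\gamma$, and we write $s=(\alpha+\beta)/2$. The risks of interest are $\E\|\hat\tau-\tau\|_{L_2(\X)}^2$, with respect to Lebesgue measure, and $\E\|\hat\tau-\tau\|_{L_\infty(\X)}^2$.

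After work on the rates of particular learners \cite{NW,Ken}, Kennedy, Balakrishnan, Robins and Wasserman \cite{KBRW} found the pointwise minimax rate, which has an elbow at $s=\frac{d/4}{1+d/2\gamma}$. They attained it with a local polynomial R-learner carrying a second-order correction in the sense of \cite{R08}. Bonvini, Kennedy and Keele \cite{BKK}, in a study of level sets, proved a tail bound for this estimator and gave an Assouad construction that also applies to the $L_2$ risk. Hou and Li \cite{HL} examined how the pointwise rate depends on the covariate density.

The global rates are due to Liu and Neykov \cite[Theorems 1 and 4]{LN}. Their lower bound rests on a $\chi^2$ inequality for mixtures of product measures, obtained from the lemmas of \cite{R09} and the negative association of multinomial counts. It is written out for $\alpha\ge\beta$. Their upper bound takes the pointwise bias and variance analysis from \cite{KBRW}, applies the Hoeffding decomposition, and estimates the four norms in the Gin\'e--Lata\l a--Zinn inequality \cite{GLZ}.

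The goal of this paper is to prove both theorems without those tools. Two observations make this possible. First, given the covariates, the mixtures in the lower bound are product measures. Their Kullback--Leibler divergence is additive, so the dependence between cell counts plays no role. Section~\ref{sec:lower} combines this with one construction that works for either ordering of $\alpha$ and $\beta$. Second, the kernel of the second-order correction has bounded $L_1$ norm. Its fluctuations can therefore be bounded by taking absolute values and counting, with no loss of logarithms. Section~\ref{sec:upper} does this and compares the estimator directly with the Taylor polynomial of $\tau$. The rates, the estimator and the covariate design in the lower bound all come from \cite{KBRW,LN}. Our contribution is the proof, and its other debts are noted where they arise.

Throughout, $\|\cdot\|$ is the Euclidean or operator norm, $\|\cdot\|_1$ is the $\ell_1$ norm of a vector, $\|\cdot\|_\infty$ is the maximum row sum of a matrix, and $[a]_j$ is a coordinate of $a$. We write $\mathcal C_h(x)$ for the cube with center $x$ and side $h$, $d_H$ for Hamming distance, and $\mathbb U_n(H)=\frac1{n(n-1)}\sum_{i\ne j}H(Z_i,Z_j)$. Let $\lfloor t\rfloor$ be the largest integer strictly below $t$. A function is $t$-smooth if its derivatives of order at most $\lfloor t\rfloor$ are bounded and those of order $\lfloor t\rfloor$ are H\"older with exponent $t-\lfloor t\rfloor$, with a fixed constant. Such a function on a cube is extended to $\mathbb R^d$ when needed, at the cost of a constant factor. The symbols $\lesssim$ and $\asymp$ hide constants that do not depend on $n$, $x$ or the data, and $n$ is always sufficiently large.

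\section{Lower Bound}\label{sec:lower}

Fix $\alpha,\beta,\gamma>0$. Let $\mathcal P$ consist of the distributions with binary $Y$ for which $f$ is bounded, $\pi$ is $\alpha$-smooth, $\mu_0$ is $\beta$-smooth and $\tau$ is $\gamma$-smooth. As in the construction of \cite{LN}, the bound on $f$ is at least $4^d$ and the H\"older constants exceed $1/2$. To treat the two risks together, let
\[
(\|\cdot\|_*,\Lambda)=(\|\cdot\|_{L_2(\X)},\,1)\qquad\text{or}\qquad(\|\cdot\|_*,\Lambda)=(\|\cdot\|_{L_\infty(\X)},\,\log n),
\]
and define $\delta>0$ by
\begin{equation}\label{eq:rate}
\delta^2=
\begin{cases}
(\Lambda/n^2)^{\frac1{1+d/2\gamma+d/4s}}, & s<\frac{d/4}{1+d/2\gamma}\bigl(1-\frac{\log\Lambda}{\log n}\bigr)\quad\text{(low smoothness)},\\[4pt]
(\Lambda/n)^{\frac2{2+d/\gamma}}, & \text{otherwise}\quad\text{(high smoothness)}.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:lower}
For either risk,
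\[
\inf_{\hat\tau}\sup_{P\in\mathcal P}\E_{P^n}\|\hat\tau-\tau\|_*^2\gtrsim\delta^2 .
\]
This remains true if $F$ is known and $1/4\le\pi\le3/4$.
\end{theorem}

Both halves of the paper use the scales chosen in \cite{LN}:
\begin{equation}\label{eq:scales}
h\asymp\delta^{1/\gamma},\qquad
\ell\asymp\begin{cases}\delta^{1/2s}&\text{(low smoothness)},\\ n^{-1/d}&\text{(high smoothness)},\end{cases}
\qquad k=(h/\ell)^d .
\end{equation}
In both regimes they satisfy
\begin{equation}\label{eq:balance}
\ell^{2s}\lesssim\delta,\qquad n\ell^d\lesssim1,\qquad
\sigma^2:=\frac1{n^2h^d\ell^d}\asymp\frac{\delta^2}{\Lambda}.
\end{equation}
The last relation follows by substitution. For the first two, put $\delta_0=(\Lambda/n)^{1/(2+d/\gamma)}$. On taking logarithms, low smoothness means $n\delta_0^{d/2s}<1$. In that case $(\delta/\delta_0)^{2+d/\gamma}\,n\delta^{d/2s}=1$, which forces $\delta>\delta_0$ and $n\delta^{d/2s}<1$. Otherwise $\delta=\delta_0$ and $n\delta^{d/2s}\ge1$. Note also that $k=(\sigma n\ell^d)^{-2}\gtrsim\sigma^{-2}$. Thus each of $1/h$, $1/\ell$, $1/\sigma$ and $k$ lies between two positive powers of $n$.

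\subsection{Fuzzy hypotheses given the covariates}

We use Fano's inequality in the following form \cite{Yu,Tsy}. If the probability measures $\bar P_w$, indexed by a finite set $W$ with $|W|\ge2$, have pairwise Kullback--Leibler divergences at most $D$, then every test errs with probability at least $1-(D+\log2)/\log|W|$ under one of them. Suppose each $\bar P_w$ is a mixture of laws $P^n$, where $P\in\mathcal P$ has a fixed support $\X$ and CATE $\tau_w$. If $\|\tau_w-\tau_{w'}\|_*\ge2r$ for $w\ne w'$, then the test that selects the $\tau_w$ nearest to $\hat\tau$ gives
\begin{equation}\label{eq:fano}
\sup_{P\in\mathcal P}\E_{P^n}\|\hat\tau-\tau\|_*^2\ge r^2\Bigl(1-\frac{D+\log2}{\log|W|}\Bigr).
\end{equation}

Our mixtures have the following form. The support consists of disjoint cells $\X_{ij}$, $i\le N$, $j\le k$, each of $F$-mass $1/(Nk)$. Let $p_{\omega,\lambda}$, for $\omega,\lambda\in\{\pm1\}$, be positive probability mass functions on $\{\pm1\}^2$. Given $w\in\{\pm1\}^N$, draw independent uniform signs $\lambda_{ij}$. Then draw $n$ independent observations in which $X\sim F$ and, given $X=x\in\X_{ij}$, the pair $(U,V)=(2A-1,2Y-1)$ has law $p_{w_i,\lambda_{ij}}$. Let $\bar P_w$ be the law of the sample, and set
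\[
q_{\omega,J}=\tfrac12\bigl(p_{\omega,1}^{\otimes J}+p_{\omega,-1}^{\otimes J}\bigr),\qquad
\kappa_J=\max_{\omega=\pm1}\KL(q_{\omega,J},q_{-\omega,J}),\qquad m=\frac n{Nk}.
\]

\begin{lemma}\label{lem:add}
$\displaystyle \KL(\bar P_w,\bar P_{w'})\le d_H(w,w')\,k\sum_{J\ge1}\frac{m^J}{J!}\,\kappa_J$.
\end{lemma}

\begin{proof}
The covariates have law $F^n$ for every $w$ and are independent of the signs. Given the covariates, the pairs $(U,V)$ have joint law $\bigotimes_{i,j}q_{w_i,J_{ij}}$, where $J_{ij}$ counts the observations in $\X_{ij}$. The chain rule bounds the divergence by $\sum_{i:w_i\ne w_i'}\sum_j\E\kappa_{J_{ij}}$. Finally, $\kappa_0=0$ and $\Pr(J_{ij}=J)\le\binom nJ(Nk)^{-J}\le m^J/J!$.
\end{proof}

Conditioning on a design supported on the flat tops of bumps goes back to Shen, Gao, Witten and Han \cite{SGWH}. They used it for pointwise and integrated variance function estimation, together with moment matching and a bound on the largest cell count. Here only the law of a single count is needed.

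\subsection{Construction for the $L_2(\X)$ and $L_\infty(\X)$ risks}

Choose the scales \eqref{eq:scales} so that $1/(2h)$ and $h/\ell$ are integers. Divide $[0,1]^d$ into $N=(2h)^{-d}$ cubes $\mathcal C_{2h}(x_i)$, and divide each $\mathcal C_h(x_i)$ into $k$ cubes $\mathcal C_\ell(x_{ij})$. Let $\X_{ij}=\mathcal C_{\ell/2}(x_{ij})$, and let $f=4^d$ on the union $\X$ of these cells. Then $m=n(2\ell)^d\lesssim1$.

Fix a $C^\infty$ function $B$ that equals $1$ on $\mathcal C_{1/2}(0)$ and vanishes outside $\mathcal C_1(0)$. Put $B_i(x)=B((x-x_i)/2h)$ and $B_{ij}(x)=B((x-x_{ij})/\ell)$. For a small constant $c>0$, let
\[
\eta=c\delta,\qquad \tau_w=\eta\sum_iw_iB_i .
\]
In the high-smoothness regime take $\pi=\mu_0=1/2$. In the low-smoothness regime take $a=\sqrt c\,\delta^{\alpha/2s}$ and $b=\sqrt c\,\delta^{\beta/2s}$, so that $ab=\eta$, and define
\[
2\pi-1=a\sum_{i,j}\lambda_{ij}B_{ij},\qquad
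2\mu_0-1=-\tau_w-b\sum_{i,j}w_i\lambda_{ij}B_{ij}.
\]

A signed sum of disjoint copies of $B$, each of width $r\le1$ and height at most $\epsilon r^t$, is $t$-smooth with constant $O(\epsilon)$. We have $\eta\asymp ch^\gamma$. In the low-smoothness regime we also have $a\asymp\sqrt c\,\ell^\alpha$ and $\eta\le b\asymp\sqrt c\,\ell^\beta\le\sqrt c\,h^\beta$. All heights tend to zero. Hence, for small $c$, these distributions belong to $\mathcal P$ and have $1/4\le\pi\le3/4$.

\begin{proposition}\label{prop:kl}
$\KL(\bar P_w,\bar P_{w'})\le Cc^2\Lambda\,d_H(w,w')$, where $C$ does not depend on $c$.
\end{proposition}

\begin{proof}
Consider low smoothness and a cell with $w_i=\omega$ and $\lambda_{ij}=\lambda$. On this cell $\E(U\mid X)=a\lambda$ and
\[
\E(V\mid X,U)=2\mu_0-1+(1+U)\tau_w=-\omega\lambda b(1-a\lambda U).
\]
Writing $b'=b(1-a^2)$, we obtain
\[
4p_{\omega,\lambda}(u,v)=(1+a\lambda u)\{1-\omega\lambda b(1-a\lambda u)v\}=1+\lambda au-\lambda\omega b'v .
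\]
Expand $\prod_{l=1}^J(1+\lambda au_l-\lambda\omega b'v_l)$ into $3^J$ terms. A term survives the average over $\lambda$ and depends on $\omega$ only if it contains odd powers of both $a$ and $b'$. Such a term requires $J\ge2$ and has modulus at most $ab=\eta$. Since $a+b\le1/2$, it follows that
\[
4^J|q_{1,J}-q_{-1,J}|\le2\cdot3^J\eta\,\one\{J\ge2\},\qquad 4^Jq_{\omega,J}\ge2^{-J}.
\]
The inequality $\KL(q,q')\le\sum(q-q')^2/q'$ now gives $\kappa_J\le4\cdot18^J\eta^2\one\{J\ge2\}$. As $m\lesssim1$, we get $\sum_Jm^J\kappa_J/J!\lesssim m^2\eta^2$.

For high smoothness, $4p_{\omega,\lambda}(u,v)=1+\omega\eta(1+u)v$ does not involve $\lambda$, so $\kappa_J=J\kappa_1\le32J\eta^2$. Here $m\asymp1$, and the sum is again $\lesssim m^2\eta^2$. In both regimes $km^2\eta^2\asymp\eta^2/\sigma^2\asymp c^2\Lambda$, and Lemma~\ref{lem:add} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
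For $w\ne w'$,
\[
\|\tau_w-\tau_{w'}\|_{L_2(\X)}^2=4^{1-d}\eta^2\,d_H(w,w')/N,\qquad
\|\tau_w-\tau_{w'}\|_{L_\infty(\X)}=2\eta .
\]
For the $L_2$ risk, the Varshamov--Gilbert bound \cite[Lemma 2.9]{Tsy} provides, for $N\ge8$, a set $W\subset\{\pm1\}^N$ with $|W|\ge2^{N/8}$ and pairwise distances at least $N/8$. We may take $D=Cc^2N$. For the $L_\infty$ risk, let $W$ consist of the $N$ vectors with exactly one negative entry. Then $\log|W|\asymp\log n$, and we may take $D=2Cc^2\log n$. In each case the separation is $\gtrsim c\delta$, and $D\le\frac14\log|W|$ once $c$ is small. Apply \eqref{eq:fano}.
\end{proof}

\section{Upper Bound}\label{sec:upper}

We first recall the estimator of \cite{KBRW,LN} and reduce its error to one fluctuation term $\xi_x$. The two risks then correspond to the moments of $\xi_x$ of order $2$ and of order $\log n$.

\subsection{Estimator and error decomposition}

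The estimates $\hat F,\hat\pi,\hat\mu_0$ come from an independent training sample. We condition on that sample throughout. All constants are nonrandom, so the resulting risk bounds also hold unconditionally.

Let $\rho$ be the vector of orthonormal Legendre polynomials on $[0,1]^d$ of total degree at most $\lfloor\gamma\rfloor$, and put $\rho_x(u)=\rho((u-x)/h+1/2)$. One coordinate of $\rho$ is the constant $1$. For each $x\in\X$ we are given a kernel $K_x$ and a vector $b_x$ of basis functions, written $K_{hk}^x$ and $b_{hk}^x$ in \cite{LN}. Let $d\nu_x=K_x\,dF$. Write $\langle\cdot,\cdot\rangle_x$ and $\|\cdot\|_x$ for the inner product and norm of $L_2(\nu_x)$, and $\Pi_x$ for the orthogonal projection onto the span of $b_x$. Define
\begin{gather*}
\Omega_x=\int b_xb_x^T\,d\nu_x,\qquad
\hat\Omega_x=\int b_xb_x^TK_x\,d\hat F,\qquad
Q_x=\int\rho_x\rho_x^T\,\pi(1-\pi)\,d\nu_x,\\
G_x(u,u')=K_x(u)\,b_x(u)^T\hat\Omega_x^{-1}b_x(u')\,K_x(u').
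\end{gather*}
For a function $\psi$ of one observation, scalar or row-vector valued, let
\[
T_x(\psi)=\mathbb U_n\Bigl[\rho_x(X_1)\{A_1-\hat\pi(X_1)\}\bigl\{K_x(X_1)\psi(Z_1)-G_x(X_1,X_2)\psi(Z_2)\bigr\}\Bigr].
\]
In this notation the estimator of \cite{LN} is
\begin{equation}\label{eq:est}
\hat\tau(x)=\rho(1/2)^T\hat Q_x^{-1}\hat R_x,\qquad
\hat Q_x=T_x\bigl(A\rho_x(X)^T\bigr),\qquad
\hat R_x=T_x\bigl(Y-\hat\mu_0(X)\bigr).
\end{equation}

The following conditions hold uniformly over $x\in\X$, with $h,\ell,k$ as in \eqref{eq:scales}. The first group is a subset of the hypotheses of \cite[Theorem 4]{LN}.

\begin{assumption}\label{as:model}\leavevmode
\begin{itemize}
\item[(a)] $f$, $Y$, $\hat\pi$, $\hat\mu_0$, $d\hat F/dF$ and $dF/d\hat F$ are bounded, and the eigenvalues of $\Omega_x$ are $\asymp1$.
\item[(b)] $\tau$ is $\gamma$-smooth, $\pi-\hat\pi$ is $\alpha$-smooth, and $\mu_0-\hat\mu_0$ is $\beta$-smooth.
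\item[(c)] With $\Delta_x=\|d\hat F/dF-1\|_{L_\infty(\nu_x)}$ and a deterministic $o(h^\gamma)$ term,
\[
\Delta_x\,\|\pi-\hat\pi\|_x\bigl(\|\mu_0-\hat\mu_0\|_x+h^\gamma\bigr)\lesssim\ell^{2s}+o(h^\gamma).
\]
\end{itemize}
\end{assumption}

The second group lists what we use about the kernel and basis. It follows from the conditions in \cite{LN}, including their support-adapted versions (Appendix~\ref{app:translate}).

\begin{assumption}\label{as:basis}\leavevmode
\begin{itemize}
\item[(a)] $0\le K_x\le h^{-d}$, and $K_x(u)=0$ unless $\|u-x\|\lesssim h$.
\item[(b)] $\sup_u\|b_x(u)\|_1\lesssim\sqrt k$, \ $\max_j\int|[b_x]_j|\,d\nu_x\lesssim1/\sqrt k$, \ and $\|\hat\Omega_x^{-1}\|_\infty\lesssim1$.
\item[(c)] If $t\in\{\alpha,\beta\}$ and $g$ is $t$-smooth, then $\max_j\|(I-\Pi_x)([\rho_x]_j\,g)\|_x\lesssim\ell^t$.
\item[(d)] $\X$ is a union of $n^{O(1)}$ pieces. On each piece $b_x$ has constant dimension, and $x\mapsto(K_x(u),b_x(u))$ has Lipschitz constant $n^{O(1)}$, uniformly in $u\in\X$.
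\end{itemize}
\end{assumption}

In particular, $\nu_x$ has bounded mass and $\rho_x$ is bounded wherever $K_x\ne0$. Write the Taylor polynomial of $\tau$ at $x$ as $\rho_x^T\theta_x$. Then
\begin{equation}\label{eq:taylor}
\rho(1/2)^T\theta_x=\tau(x),\qquad\|\theta_x\|\lesssim1,\qquad
|\tau-\rho_x^T\theta_x|\lesssim h^\gamma\ \text{ wherever }K_x\ne0 .
\end{equation}

\begin{proposition}\label{prop:bias}
Under Assumptions~\ref{as:model} and~\ref{as:basis},
\[
\|\E(\hat R_x-\hat Q_x\theta_x)\|\lesssim\delta,\qquad
\|\E\hat Q_x-Q_x\|\le C\ell^{2s}/h^\gamma+o(1),
\]
uniformly in $x$, where $C$ depends only on $d,\alpha,\beta,\gamma$ and the constants in the assumptions.
\end{proposition}

\begin{proof}
The calculation is in Appendix~\ref{app:bias}.
\end{proof}

Fix $\epsilon>0$, and let $\mathcal E$ be the event that every $\hat Q_x$ is invertible with $\|\hat Q_x^{-1}\|\le1/\epsilon$. Define
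\[
\xi_x=\|\hat R_x-\E\hat R_x\|+\|\hat Q_x-\E\hat Q_x\| .
\]
Since $\hat\tau(x)-\tau(x)=\rho(1/2)^T\hat Q_x^{-1}(\hat R_x-\hat Q_x\theta_x)$, Proposition~\ref{prop:bias} and \eqref{eq:taylor} give
\begin{equation}\label{eq:decomp}
|\hat\tau(x)-\tau(x)|\lesssim\delta+\xi_x\qquad\text{on }\mathcal E,\text{ for all }x\in\X .
\end{equation}

\subsection{$L_2(\X)$ risk}

The next lemma is our only concentration tool. It requires no degeneracy and involves only the absolute value of the kernel. Its hypotheses are of the type introduced by Kim and Vu \cite{KV}. It is an analogue for U-statistics of the sub-Gaussian part of the polynomial inequality of Schudy and Sviridenko \cite{SS}. Sorting the terms of a moment by connected components is a familiar device, used there and in the theory of dependency graphs \cite{Jan}. For moments of low order, the count reduces to a simple recursion.

\begin{lemma}\label{lem:moment}
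Let $n\ge2$ and $\sigma>0$, and let $H$ be a symmetric kernel with
\[
\E|H(Z_1,Z_2)|\le1,\qquad\sup_z\E|H(z,Z_2)|\le n\sigma^2,\qquad\sup_{z,z'}|H(z,z')|\le n^2\sigma^2 .
\]
If $p\ge2$ is even and $6p^5\sigma^2\le1$, then $\{\E|\mathbb U_n(H)-\E H|^p\}^{1/p}\le20\,\sigma\sqrt p$.
\end{lemma}

\begin{proof}
The count is carried out in Appendix~\ref{app:moment}.
\end{proof}

\begin{proposition}\label{prop:point}
Under Assumptions~\ref{as:model} and~\ref{as:basis}, $(\E\xi_x^p)^{1/p}\lesssim\sigma\sqrt p$, uniformly over $x\in\X$ and even $p$ with $2\le p\le2\lceil\log n\rceil$.
\end{proposition}

\begin{proof}
The function $G_x$ is symmetric. After symmetrization, each of the boundedly many entries of $\hat R_x$ and $\hat Q_x$ is $\mathbb U_n(H)$ for a kernel satisfying
\[
|H(Z_1,Z_2)|\lesssim K_x(X_1)+K_x(X_2)+|G_x(X_1,X_2)| .
\]
Assumption~\ref{as:basis}(a),(b) gives $|G_x|\lesssim kh^{-2d}=n^2\sigma^2$ and
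\[
\int|G_x(u,u')|\,dF(u')\le K_x(u)\,\|b_x(u)\|_1\,\|\hat\Omega_x^{-1}\|_\infty\max_j\int|[b_x]_j|\,d\nu_x\lesssim K_x(u).
\]
Also $\int K_x\,dF\lesssim1$, and $K_x\le h^{-d}\lesssim n\sigma^2$ by \eqref{eq:balance}. A constant multiple of $H$ therefore satisfies the three bounds in Lemma~\ref{lem:moment}. The condition $6p^5\sigma^2\le1$ holds because $\sigma$ is polynomially small.
\end{proof}

Square \eqref{eq:decomp}, integrate over $\X$, and take $p=2$. This gives
\begin{equation}\label{eq:L2}
\E\bigl[\|\hat\tau-\tau\|_{L_2(\X)}^2\one_{\mathcal E}\bigr]\lesssim\delta^2+\sigma^2 .
\end{equation}

\subsection{$L_\infty(\X)$ risk}

As in \cite{LN}, we pass to a finite net. Any net of polynomial size will do, so no Lipschitz constant has to be computed.

\begin{proposition}\label{prop:sup}
Under Assumptions~\ref{as:model} and~\ref{as:basis}, $(\E\sup_{x\in\X}\xi_x^4)^{1/4}\lesssim\sigma\sqrt{\log n}$.
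\end{proposition}

\begin{proof}
On each piece of $\X$, the quantities $K_x(u)$, $b_x(u)$ and $\rho_x(u)$ are bounded by $n^{O(1)}$ and are $n^{O(1)}$-Lipschitz in $x$. This property is preserved by sums and products of boundedly many terms, by averages, and by integration against measures of bounded mass. It passes from $\hat\Omega_x$ to its inverse, because $\|\hat\Omega_x^{-1}\|\le\|\hat\Omega_x^{-1}\|_\infty\lesssim1$ and
\[
\hat\Omega_x^{-1}-\hat\Omega_{x'}^{-1}=\hat\Omega_x^{-1}(\hat\Omega_{x'}-\hat\Omega_x)\hat\Omega_{x'}^{-1}.
\]
Hence $\xi_x$ is $n^{O(1)}$-Lipschitz on each piece, whatever the sample. There is thus a nonrandom set $S\subset\X$ of $n^{O(1)}$ points with $\sup_{\X}\xi_x\le\max_S\xi_x+\sigma$. For $p=2\lceil\log n\rceil\ge4$ we have $|S|^{1/p}\lesssim1$, and Proposition~\ref{prop:point} gives
\[
\bigl(\E\max_{x\in S}\xi_x^p\bigr)^{1/p}\le|S|^{1/p}\max_{x\in S}(\E\xi_x^p)^{1/p}\lesssim\sigma\sqrt{\log n}.\qedhere
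\]
\end{proof}

Together with \eqref{eq:decomp}, this yields
\begin{equation}\label{eq:Linf}
\E\bigl[\|\hat\tau-\tau\|_{L_\infty(\X)}^2\one_{\mathcal E}\bigr]\lesssim\delta^2+\sigma^2\log n .
\end{equation}

\subsection{Main result and discussion}

\begin{theorem}\label{thm:upper}
Consider either risk, with $\delta$ as in \eqref{eq:rate} and $h,\ell,k$ as in \eqref{eq:scales}. Suppose that Assumptions~\ref{as:model} and~\ref{as:basis} hold.
\begin{itemize}
\item[1.] If $\|Q_x^{-1}\|$ and $\|\hat Q_x^{-1}-Q_x^{-1}\|$ are uniformly bounded, then the estimator \eqref{eq:est} satisfies
\[
\E\|\hat\tau-\tau\|_*^2\lesssim\delta^2 .
\]
\item[2.] Suppose instead that the eigenvalues of every $Q_x$ are at least $2\epsilon$, and that $\ell^{2s}/h^\gamma$ is below a sufficiently small constant. Then the same bound holds for the estimator that equals $\hat\tau$ on $\mathcal E$ and zero otherwise.
\end{itemize}
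\end{theorem}

\begin{proof}
Since $\sigma^2\Lambda\asymp\delta^2$, the bounds \eqref{eq:L2} and \eqref{eq:Linf} give $\E[\|\hat\tau-\tau\|_*^2\one_{\mathcal E}]\lesssim\delta^2$. In part 1, $\mathcal E$ has probability one for a small fixed $\epsilon$.

In part 2, Proposition~\ref{prop:bias} gives $\|\E\hat Q_x-Q_x\|\le\epsilon/2$ for all $x$. If $\sup_x\xi_x\le\epsilon/2$, then $\|\hat Q_x-Q_x\|\le\epsilon$ for all $x$, and $\mathcal E$ occurs. By Markov's inequality and Proposition~\ref{prop:sup},
\[
\Pr(\mathcal E^c)\lesssim(\sigma^2\log n)^2\lesssim\sigma^2\lesssim\delta^2 .
\]
The loss on $\mathcal E^c$ is $\|\tau\|_*^2\lesssim1$, which completes the proof.
\end{proof}

Part 1 contains Theorem 4 of \cite{LN}. Part 2 covers the truncated estimator discussed after that theorem and, as there, its condition on $\ell$ is met by taking a large constant multiplier in $k$. Appendix~\ref{app:design} verifies all the hypotheses of part 2 when $F$ is known and belongs to the density and support classes of \cite{LN}, or is the design of Section~\ref{sec:lower}. On these classes Theorems~\ref{thm:lower} and~\ref{thm:upper} match.

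\section{Conclusion}

The global minimax rates of \cite{LN} follow from two elementary estimates involving the same quantity $\sigma^{-2}=n^2h^d\ell^d$. Up to constants, this is the expected number of pairs of observations that lie in a given window of side $h$ and within distance $\ell$ of each other. Changing the CATE by $\delta$ on one window can be done at a Kullback--Leibler cost $O(\delta^2/\sigma^2)$, and the $p$-th moment norm of the estimator's fluctuation term is $O(\sigma\sqrt p)$. The balance $\delta^2\asymp\sigma^2$ gives the $L_2$ rate, and $\delta^2\asymp\sigma^2\log n$ gives the $L_\infty$ rate. As in \cite{LN}, the upper bounds require the covariate distribution to be known or well estimated.

\appendix

\section{Proofs for the upper bound}

\subsection{Proof of Proposition~\ref{prop:bias}}\label{app:bias}

\begin{proof}
This is the usual bias calculation for a second-order estimator \cite{R08,KBRW}. Let $e=[\rho_x]_j(\pi-\hat\pi)$ and, for scalar $\psi$, let $\bar\psi=\E(\psi\mid X)$. Independence of $Z_1$ and $Z_2$ gives
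\begin{align*}
\E[T_x(\psi)]_j&-\langle[\rho_x]_j,\Cov(A,\psi\mid X)\rangle_x
=\langle e,\bar\psi\rangle_x-\langle b_x,e\rangle_x^T\hat\Omega_x^{-1}\langle b_x,\bar\psi\rangle_x\\
&=\langle(I-\Pi_x)e,(I-\Pi_x)\bar\psi\rangle_x
+\langle b_x,e\rangle_x^T(\Omega_x^{-1}-\hat\Omega_x^{-1})\langle b_x,\bar\psi\rangle_x .
\end{align*}
By Cauchy--Schwarz, $\|\langle b_x,g\rangle_x\|\le\|\Omega_x\|^{1/2}\|g\|_x$ for every $g$. Moreover $-\Delta_x\Omega_x\preceq\hat\Omega_x-\Omega_x\preceq\Delta_x\Omega_x$, and both inverses are bounded, so $\|\Omega_x^{-1}-\hat\Omega_x^{-1}\|\lesssim\Delta_x$. By Assumption~\ref{as:basis}(c), the displayed difference has modulus at most a constant times
\begin{equation}\label{eq:rem}
\ell^\alpha\|(I-\Pi_x)\bar\psi\|_x+\Delta_x\|\pi-\hat\pi\|_x\|\bar\psi\|_x .
\end{equation}

First take $\psi=Y-\hat\mu_0(X)-A\rho_x(X)^T\theta_x$, so that $T_x(\psi)=\hat R_x-\hat Q_x\theta_x$. With $r=\tau-\rho_x^T\theta_x$,
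\[
\Cov(A,\psi\mid X)=\pi(1-\pi)r,\qquad\bar\psi=\mu_0-\hat\mu_0+\pi r .
\]
By \eqref{eq:taylor}, the covariance term is $O(h^\gamma)$ and $\|\bar\psi\|_x\lesssim\|\mu_0-\hat\mu_0\|_x+h^\gamma$. Assumption~\ref{as:basis}(c) also gives $\|(I-\Pi_x)\bar\psi\|_x\lesssim\ell^\beta+h^\gamma$. By Assumption~\ref{as:model}(c), the total is $O(h^\gamma+\ell^{2s})=O(\delta)$.

Next take $\psi=A[\rho_x(X)]_l$. The covariance term is now $[Q_x]_{j,l}$, and $\|\bar\psi\|_x\lesssim1$. So \eqref{eq:rem} is at most a constant times $\ell^\alpha+\Delta_x\|\pi-\hat\pi\|_x\lesssim\ell^{2s}/h^\gamma+o(1)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:moment}}\label{app:moment}

\begin{proof}
For each edge $e=\{i,j\}$ of the complete graph on $\{1,\ldots,n\}$, let $\zeta_e=\{H(Z_i,Z_j)-\E H\}/(2n^2)$. Then $|\mathbb U_n(H)-\E H|\le8|\sum_e\zeta_e|$. Since $|\E H|$ obeys each of the three assumed bounds,
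\[
\sum_e\E|\zeta_e|\le1,\qquad\E\bigl(|\zeta_{\{i,j\}}|\bigm|Z_i\bigr)\le\sigma^2/n,\qquad|\zeta_e|\le\sigma^2 .
\]
Give a sequence of edges $(e_1,\ldots,e_r)$, with repetitions allowed, the weight $\E|\zeta_{e_1}\cdots\zeta_{e_r}|$. Say that two edges meet if they have a common vertex.

Call a sequence \emph{growing} if each edge after the first meets an earlier one. Let $c_r$ be the total weight of the growing sequences of length $r$, so that $c_1\le1$. Such a sequence covers at most $r+1$ vertices, and it can be extended in two ways. There are at most $\binom{r+1}2$ edges between covered vertices, and each multiplies the weight by at most $\sigma^2$. There are at most $(r+1)n$ edges with one new vertex, and each multiplies the weight by at most $\sigma^2/n$, as we see by integrating out the new observation. Hence $c_{r+1}\le3r^2\sigma^2c_r$.

Put $\theta=\sigma\sqrt{6p}$, so that $p^2\theta\le1$ by hypothesis. Then $pc_2\le\theta^2/2$, and $pc_{r+1}\le\frac12p^2\theta^2c_r\le\frac12\theta c_r$ for $r\le p$. It follows that
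\begin{equation}\label{eq:connected}
p^{r-1}c_r\le2^{1-r}\theta^r,\qquad2\le r\le p .
\end{equation}

Let $M_q$ be the total weight of the sequences of length $q$ in which every entry meets an entry in another position, with $M_0=1$. A factor whose edge meets no other entry is centered and independent of the remaining factors. Therefore $\E(\sum_e\zeta_e)^p\le M_p$.

Take a sequence counted by $M_q$, where $1\le q\le p$. The connected component of its first entry occupies some number $r\ge2$ of positions. List these positions, starting with the first, so that their edges form a growing sequence. There are at most $p^{r-1}$ possible lists. The other entries, in their original order, form a sequence counted by $M_{q-r}$. The two parts involve disjoint sets of observations, so the weight factorizes. The list and the two parts determine the original sequence, and so
\[
M_q\le\sum_{r=2}^qp^{r-1}c_r\,M_{q-r}.
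\]
By \eqref{eq:connected} and induction, $M_q\le\theta^q$ for all $q\le p$. Finally, $8\theta\le20\sigma\sqrt p$.
\end{proof}

\section{Discussion of the conditions in Theorem~\ref{thm:upper}}

\subsection{The kernel and basis conditions of Liu and Neykov}\label{app:translate}

In \cite[Section 3.1]{LN}, $K_x(u)=h^{-d}K_k(v)$ and $b_x(u)=b_k(v)$, where $v=(u-x)/h+1/2$. The function $K_k$ takes values in $[0,1]$, vanishes off $[0,1]^d$ and has Lipschitz constant $O(k^2)$. The hypotheses there include
\[
\sup_v\|b_k(v)\|_1\lesssim\sqrt k,\qquad\int_{[0,1]^d}|[b_k]_j|\,dv\lesssim k^{-1/2},\qquad\|\hat\Omega_x^{-1}\|_\infty\lesssim1,
\]
and a Lipschitz constant $k^{O(1)}$ for $b_k$ on the cube. Extend $b_k$ by its value at the nearest point of the cube, which does not change the estimator. As $f$ is bounded, parts (a), (b) and (d) of Assumption~\ref{as:basis} follow, with a single piece.

Their approximation hypothesis says that a $t$-smooth function of $v$ has projection error $O(k^{-t/d})$. To deduce (c), let $g_x$ be the Taylor polynomial of $g$ at $x$ of degree $\lfloor t\rfloor$. On the window, $h^{-t}[\rho_x]_j(g-g_x)$ is a $t$-smooth function of $v$. Thus $[\rho_x]_j(g-g_x)$ has projection error $O(h^tk^{-t/d})=O(\ell^t)$. The remaining term $[\rho_x]_jg_x$ is a polynomial in $v$ with bounded coefficients and degree at most $\lfloor\gamma\rfloor+\lfloor t\rfloor$. It lies in the span of the spline bases of \cite{LN}. For an abstract basis, apply the hypothesis to this polynomial at a fixed order $t'$ with $k^{-t'/d}\le\ell^t$. Such an order exists because $k$ is at least a positive power of $n$.

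For the support-adapted splines of \cite[Appendix C.2]{LN}, (a) holds by definition and (b) is among the localized conditions. The approximation condition there is stated as an $O(\ell^t)$ bound for $t$-smooth functions of $u$. It applies to $[\rho_x]_j(g-g_x)$ on the window, so the same splitting gives (c). For (d), take the support cubes as pieces. They number $n^{O(1)}$, being separated by $\gtrsim\ell$. On each of them, either $K_x$ and $b_x$ do not depend on $x$, or they are the functions above recentered at a $1$-Lipschitz function of $x$.

\subsection{Covariate designs and an explicit basis}\label{app:design}

Suppose that $f\asymp1$ on $\X$, that $F(\mathcal C_h(x))\gtrsim h^d$ for $x\in\X$, and that $\X$ can be divided into cubes of side $\asymp\ell$, which we call tiles. Each shared boundary point is assigned to one tile.

These conditions cover the class in \cite[Assumption 1]{LN}. There the support cubes have comparable volumes and $O(k)$ of them carry mass $\gtrsim h^d$, so each has side $\gtrsim\ell$ and can be cut into tiles. They also cover the design of Section~\ref{sec:lower}: for $x\in\X_{ij}$, the set $\mathcal C_h(x)\cap\mathcal C_h(x_i)$ contains a cube of side $h/2$, and hence $\gtrsim k$ cells of mass $(2\ell)^d$.

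\begin{proposition}
Let $F$ be known and as above, and let $P\in\mathcal P$ have $\pi$ bounded away from $0$ and $1$. Then the hypotheses of Theorem~\ref{thm:upper}, part 2, hold for $\hat F=F$, $\hat\pi=\hat\mu_0=0$ and a suitable kernel and basis.
\end{proposition}

\begin{proof}
We use piecewise polynomials, as \cite{HL} do for the pointwise problem. For $x$ in a tile with center $x'$, let $W_x$ be the union of the tiles that meet $\mathcal C_h(x')$, and put $K_x=h^{-d}\one_{W_x}$. On each of these tiles take the Legendre polynomials of total degree at most $\lfloor\gamma\rfloor+\lfloor\max(\alpha,\beta)\rfloor$, orthonormal for $h^{-d}du$ and zero off the tile. Let $b_x$ list all of them.

Each basis function is $O(\sqrt k)$ and is supported on a tile of $\nu_x$-mass $O(1/k)$. The matrix $\hat\Omega_x=\Omega_x$ is block diagonal, with blocks of fixed size and eigenvalues $\asymp1$. This gives Assumption~\ref{as:basis}(a),(b). Replacing $g$ by a Taylor polynomial on each tile gives (c). Part (d) holds because $K_x$ and $b_x$ are constant in $x$ on each of the $O(\ell^{-d})$ tiles. Assumption~\ref{as:model} holds with $\Delta_x=0$.

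For a unit vector $a$, rescaling gives $a^TQ_xa\gtrsim\int_E(a^T\rho)^2\,dv$, where $E\subset[-1,2]^d$ has volume at least a constant $c_1>0$. These integrals are bounded away from zero. If not, compactness of the sphere would give a single unit vector $a$ and sets $E_i$ of volume at least $c_1$ with $\int_{E_i}(a^T\rho)^2\to0$. But the zero set of $a^T\rho$ is null, so for some $t>0$ the set $\{v\in[-1,2]^d:|a^T\rho(v)|<t\}$ has volume below $c_1/2$. Each integral is then at least $t^2c_1/2$, a contradiction.

Finally, divide $\ell$ by a large fixed integer and subdivide the tiles accordingly. This leaves the constants above unchanged and makes $\ell^{2s}/h^\gamma$ as small as required.
\end{proof}

\end{document}
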